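\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SP}{SP}
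\DeclareMathOperator{\ch}{ch}

\title{Natural Insertions in Curve Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pardon's proof of the MNOP conjecture treats insertions that are pulled back from the space of $1$-cycles. He asked which descendent insertions are of this kind, and which natural cohomology classes live on the universal cycle.

We show that the rational characteristic classes of germs of holomorphic cycles, in every dimension and codimension, form a polynomial ring on the ambient Chern classes and one self-intersection class. For curves in $3$-folds we also consider natural classes that depend on the whole cycle, and we determine their restrictions to smooth curves of large genus. The proofs use Lawson's stretching of cycles, regluing near a node, and the degeneration of a cyclic cover to a multiple of its base.

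Finally, we prove that a universal descendent expression, in Gromov--Witten or stable pairs theory, comes from the cycle space exactly when it equals a polynomial in primary insertions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Primary and Descendent Insertions}

\subsubsection{}
A \emph{family of $n$-folds} is a holomorphic submersion $X\to B$ of complex manifolds with $n$-dimensional fibers. It need not be proper, and its fibers need not be connected. Let $\cZ(X/B)$ be the space of compact effective $1$-cycles in the fibers. The \emph{universal cycle} is
\[
 \cU(X/B)=\{(z,x): z\in\cZ(X/B),\ x\in|z|\},
\]
with projections $\pi$ to $\cZ(X/B)$ and $\ev$ to $X$.

Now let $n=3$. Write $\Mbar(X/B)$ for the space of stable maps with possibly disconnected domain that contract no connected component, and $P(X/B)$ for the space of stable pairs \cite{PT}. Taking the underlying cycle gives maps
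\[
 \Mbar(X/B)\longrightarrow\cZ(X/B)\longleftarrow P(X/B).
\]

\subsubsection{}\label{intro:tau}
For $\gamma\in H^*(X;\Q)$ and $k\geq0$, the \emph{descendent insertions} on these moduli spaces are
\begin{equation}\label{eq:tau}
 \tau_k(\gamma)=\pi_!\big(\psi^k\,\ev^*\gamma\big),\qquad
 \tau_k(\gamma)=\pi_!\big(\ch_{k+2}(\mathbb F)\,\ev^*\gamma\big).
\end{equation}
In the first formula, $\pi$ is the universal curve and $\psi=c_1(\omega_\pi)$. In the second, $\mathbb F$ is the universal sheaf on $P(X/B)\times_BX$, and $\pi$ is the projection to $P(X/B)$. The classes $\tau_0(\gamma)$ are called \emph{primary}. In both theories they are pulled back from $\widehat\gamma=\pi_!\ev^*\gamma\in H^*(\cZ(X/B);\Q)$.

\subsection{Pardon's Question}

\subsubsection{}
The two theories are conjectured to be equivalent, descendents included \cite{MNOP,PP}. For $3$-folds with nef anticanonical class, Pardon proves the equivalence for all insertions that come from the cycle space \cite[Theorem 1.7]{Pardon}. Any natural class $\beta$ on the universal cycle produces such insertions, namely $\pi_!(\beta\,\ev^*\gamma)$. This leads him to ask the following.

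\begin{question}[{\cite[Question 1.9]{Pardon}}]
Which descendent insertions are pulled back from the cycle space? Are there nontrivial natural cohomology classes on $\cU(X/B)$, and how do their insertions compare with descendents?
\end{question}

\subsubsection{}\label{intro:def}
The class $\psi$ depends only on the germ of a curve at a point. It is therefore useful to distinguish two kinds of naturality. Let $\cZ_p^\cl(X/B)$ be the space of closed, possibly non-compact, effective $p$-cycles in the fibers, and let $\cU_p^\cl(X/B)$ be its universal cycle.

\begin{definition}
Fix $n$ and a field of coefficients.
\begin{enumerate}
\item[(a)] A \emph{natural class} is a choice of $\beta_{X/B}\in H^i(\cU(X/B))$ for all families of $n$-folds, compatible with base change and with open embeddings $X^\circ\subseteq X$.
\item[(b)] A \emph{local class} of $p$-cycles is a choice of $\beta_{X/B}\in H^i(\cU_p^\cl(X/B))$, compatible with base change and with restriction. The latter means that, for $X^\circ\subseteq X$ open, $\beta_{X/B}$ agrees on the locus $x\in X^\circ$ with the pullback of $\beta_{X^\circ/B}$ under $(z,x)\mapsto(z\cap X^\circ,x)$.
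\end{enumerate}
\end{definition}

A local class of $1$-cycles gives a natural class. The Chern classes $c_j=\ev^*c_j(T_{X/B})$ are local. So is the \emph{self-intersection class} $\xi$ of degree $2(n-p)$, which is the restriction of the class of the universal cycle to itself, see \S\ref{bg:xi}. On a family of smooth reduced cycles, $\xi$ is the Euler class of the normal bundle.

\subsection{Theorems \& Techniques}

\subsubsection{}\label{thm:local}
Our first result determines all local classes. It places no condition on singularities or multiplicities.

\begin{theorem}
Let $0\leq p<n$ and $q=n-p$. For every field $\Bbbk$, the classes $c_1,\dots,c_n,\xi$ identify the ring of local classes of $p$-cycles in $n$-folds with
\[
 H^*\big(BU(n)\times K(\Z,2q);\Bbbk\big).
\]
In particular, the rational local classes form the polynomial ring $\Q[c_1,\dots,c_n,\xi]$.
\end{theorem}

\subsubsection{}\label{thm:natural}
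From now on in this introduction, $n=3$ and coefficients are rational. Fiber integration gives further natural classes $\pi^*\pi_!(m)$, where $m$ is a monomial in $c_1,c_2,c_3,\xi$. The \emph{Chern number} $\int_zc_1$ is locally constant, so the coefficients of a natural class may also depend on it. On smooth curves of large genus, nothing else occurs.

\begin{theorem}
For every $i$ there is a $g_0$ with the following property. Let $\beta$ be a natural class of degree $i$, and let $d\in\Z$. There is a polynomial in $c_1,c_2,c_3,\xi$ and the classes $\pi^*\pi_!(m)$ that agrees with $\beta$ on every holomorphic family of smooth embedded curves, over a complex manifold, with Chern number $d$ and all components of genus at least $g_0$.
\end{theorem}

Lemma~\ref{nat:R} gives a simple test for which expressions in the tangent and normal bundles arise. For example, no positive power of $\psi$, and no Miller--Morita--Mumford class $\kappa_j$ with $j\geq1$, extends to a natural class.

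\subsubsection{}\label{thm:desc}
Fix formal variables $\gamma_1,\dots,\gamma_r$ of positive degrees. Let $H$ be the free graded-commutative $\Q$-algebra on these and $c_1,c_2,c_3$. Let $\bD$ be the free graded-commutative algebra on the symbols $\tau_k(\eta)$ of positive degree $2k+|\eta|-2$, which are taken to be linear in $\eta\in H$. We call its elements \emph{descendent expressions}. Once classes $\gamma_a\in H^*(X;\Q)$ are chosen, \eqref{eq:tau} turns such an expression into a cohomology class.

\begin{theorem}
Work with either stable maps or stable pairs. For $D\in\bD$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every smooth projective family of $3$-folds $X\to B$, every choice of the $\gamma_a$, and every value of the holomorphic Euler characteristic, $D$ is pulled back from $\cZ(X/B)$.
\item[(b)] There is a polynomial in the primary symbols $\tau_0(\eta)$ that agrees with $D$ on all these moduli spaces.
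\end{enumerate}
\end{theorem}

The class on $\cZ(X/B)$ in (a) is not assumed to be natural. We also show that, on a single projective $3$-fold, all insertions made from local classes are polynomials in primary insertions (Corollary~\ref{app:proj}).

\begin{remark}
Two things are not proved here. We do not determine the ideal of non-local natural classes that vanish on all smooth curves of large genus. We also do not address the last sentence of Pardon's question, which asks for an enhancement of the cycle space with better properties.

Our base spaces are complex manifolds, whereas Pardon's are complexified simplicial complexes. Theorem~\ref{thm:natural} holds for either choice, see \S\ref{nat:proof}.
\end{remark}

\subsubsection{}
The closest earlier result to Theorem~\ref{thm:local} is Lawson's computation of the homotopy type of the space of algebraic cycles in projective space \cite{Lawson}. We use his idea of stretching a cycle until it becomes a product, and then apply the Dold--Thom theorem \cite{DT}. Stretching requires a slice that meets every member of a family properly. Lawson arranges this by raising the degree. For germs we keep the cycles and bend the slice, since the bad slices have arbitrarily large codimension.

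For Theorem~\ref{thm:natural}, we replace embedded curves by their normal bundles and compute on the classifying space of these data. We connect different genera by regluing a chart around a node. Regluing is Pardon's technique \cite[\S5]{Pardon}. Classifying spaces of normal data and plumbed node charts are used by Karpov and Thimm for rational curves in Calabi--Yau $4$-folds \cite[\S\S6--7]{KT}. In large genus, the cohomology of our classifying space is known by Cohen and Madsen's extension \cite{CM1,CM2} of the Madsen--Weiss theorem \cite{MW}.

The decisive relation comes from a $k$-fold cyclic cover $F\to Y$. As a cycle, $F$ degenerates to $kY$, which then separates into $k$ disjoint copies of $Y$. A natural class takes the same value at both ends of this path. We compute the change in the characteristic classes of the curves as in the branched cover constructions of Atiyah \cite{Atiyah} and Morita \cite{Morita}, and find that these relations give every constraint.

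\subsubsection{Plan of the Paper}
Section~\ref{sec:bg} recalls facts on families of cycles and constructs $\xi$. Sections~\ref{sec:local}, \ref{sec:nat} and \ref{sec:desc} prove Theorems~\ref{thm:local}, \ref{thm:natural} and \ref{thm:desc}, in this order.

\section{Background}\label{sec:bg}

\subsection{Families of Cycles}

\subsubsection{}\label{bg:boxes}
We give $\cZ^\cl_p(X/B)$ the weak topology of integration currents. The topology of $\cZ(X/B)$ also requires supports to stay locally in a compact set. We use the following standard facts, see \cite[Chapter 4]{BM}.

Let $D\times D'\subseteq\C^p\times\C^q$ be a product of balls whose closure lies in a fiberwise chart. This box is \emph{adapted} to $z$ if $|z|$ misses $\overline D\times\partial D'$. In that case, $z\cap(D\times D')$ is the multigraph of a holomorphic map
\[
 F\colon D\longrightarrow\Sym^m(D').
\]
Being adapted is an open condition on $z$, the degree $m$ is locally constant, and $F$ varies continuously with $z$. Conversely, the multigraphs of a continuous family of maps $F$ form a continuous family of cycles. The condition $x\in|z|$ is closed.

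\subsubsection{}
A \emph{test family} in a space $Y$ is a continuous map from a finite simplicial complex to $Y$. With field coefficients, a singular cohomology class on $Y$ is the same as a compatible system of classes on all test families. In particular, identities on a manifold can be checked on relatively compact open subsets.

\subsubsection{}\label{bg:stein}
\begin{lemma}
\leavevmode
\begin{enumerate}
\item[(a)] For every complex manifold $B$ there are a Stein manifold $B^\sharp$ and a holomorphic map $B^\sharp\to B$ that has a continuous section.
\item[(b)] Let $\sigma$ be a holomorphic section of a family $X\to B$ with $B$ Stein. Then a neighborhood of $\sigma(B)$ is isomorphic over $B$ to a neighborhood of the zero section of $E=\sigma^*T_{X/B}$. A vector bundle on $X$ that is trivial along $\sigma(B)$ is trivial near it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a Stein neighborhood of the diagonal in its complexification $B\times\overline B$, which exists by \cite{Grauert}.

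For (b), choose a Stein neighborhood of $\sigma(B)$ by \cite{Siu}, and let $I$ be the ideal of $\sigma(B)$. Cartan's Theorem B lifts the identity section of $I/I^2\otimes E$ to a section of $I\otimes E$. This is a map to $E$ over $B$ whose vertical derivative along $\sigma(B)$ is the identity. It is therefore an isomorphism near $\sigma(B)$. A frame of a vector bundle extends in the same way.
\end{proof}

\subsection{The Self-Intersection Class}

\subsubsection{}\label{bg:xi}
Let $(z_k)_{k\in K}$ be a test family in $\cZ_p^\cl(X/B)$. Put $X_K=K\times_BX$, and let $W\subseteq X_K$ be the union of the supports. The projection $\pi\colon X_K\to K$ is a topological submersion with oriented fibers, so $\pi^!\Z=\Z[2n]$. Also $R^j\pi_!\Z_W=0$ for $j>2p$. Verdier duality gives
\begin{equation}\label{eq:verdier}
 H^{2q}_W(X_K;\Z)=\operatorname{Hom}(R\pi_!\Z_W,\Z_K[-2p])=\operatorname{Hom}(R^{2p}\pi_!\Z_W,\Z_K).
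\end{equation}

Integration over $z_k$ is a homomorphism from the stalk $H_c^{2p}(|z_k|;\Z)$ to $\Z$. These homomorphisms form a map of sheaves. Indeed, the stalk is generated by pullbacks of orientation classes in $H_c^{2p}(D)$, for small adapted boxes $D\times D'$ at smooth points of $|z_k|$. Such a pullback extends to nearby fibers, where its integral is the locally constant degree $m$.

Thus there is a unique class $[z]\in H_W^{2q}(X_K;\Z)$ that restricts on every fiber to the class of $z_k$. By uniqueness, it is additive in $z$, and compatible with maps of test families, base change, and restriction to open subsets of $X$. For compact cycles, the same map of sheaves defines the fiber integration $\pi_!$.

\begin{definition}
On a test family $(z_k,x_k)$ in $\cU_p^\cl(X/B)$, set $\xi=x^*[z]\in H^{2q}(K;\Z)$.
\end{definition}

For every $a\in H^*(K(\Z,2q);\Bbbk)$ we obtain a local class $a(\xi)$.

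\section{Local Classes}\label{sec:local}

\subsection{Cycles in a Ball}

\subsubsection{}\label{loc:setup}
Write $(u,v)$ for the coordinates on $\C^p\times\C^q$, and $\bB_r$ for the ball of radius $r$. Let $\Psi$ be the space of closed $p$-cycles in $\bB_1$ that pass through $0$. A test family of cycles through $0$ in $\bB_r$ gives a test family in $\Psi$ by rescaling. Its homotopy class does not change when $r$ is decreased. We may therefore shrink the ball whenever this is convenient.

\subsubsection{}\label{loc:slice}
We need the following result \cite[Proposition 2.6]{GRW}: a Serre microfibration with $j$-connected fibers is a $(j+1)$-connected map. The projection from an open subset of a product $K\times P$ to $K$ is a Serre microfibration.

\begin{lemma}
Every test family in $\Psi$ is homotopic to one for which $0$ is an isolated point of $|z_k|\cap\{u=0\}$ for all $k$.
\end{lemma}

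\begin{proof}
Choose $N$ with $2N-4\geq\dim K$. Let $P_i$ be the affine space of polynomials on $\C^n$ of the form $u_i+(\text{terms of degrees }2,\dots,N)$.

\medskip\noindent\emph{Step 1: Choosing a slice.}
We construct, by induction on $i\leq p$ and after homotopies of the family, continuous maps $h_i\colon K\to P_i$ such that the germ at $0$ of
\[
 V_i(k)=|z_k|\cap\{h_1(k)=\dots=h_i(k)=0\}
\]
has dimension $p-i$. Given $h_1,\dots,h_{i-1}$, put
\[
 G=\big\{(k,h)\in K\times P_i:\ \dim_0\big(V_{i-1}(k)\cap\{h=0\}\big)\leq p-i\big\}.
\]

This set is open. If $(k,h)\in G$, then $p-i$ linear forms cut $V_{i-1}(k)\cap\{h=0\}$ down to a set that misses a small sphere about $0$. The corresponding set for nearby $(k',h')$ misses the same sphere. Its part inside the sphere is compact and analytic, hence finite, and so $(k',h')\in G$.

Next consider a fiber $G_k$. Every irreducible component $V$ of the germ $V_{i-1}(k)$ has dimension $p-i+1\geq1$, and $G_k$ consists of the $h$ that vanish on no such $V$. Pick a linear form $\ell$ that does not vanish on $V$. Then $\ell^2,\dots,\ell^N$ are linearly independent on $V$. Hence the condition $h|_V=0$ defines an empty set or an affine subspace of complex codimension at least $N-1$. There are finitely many $V$, so $G_k$ is $(2N-4)$-connected.

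It follows that there is a map $K\to G$ whose projection $e\colon K\to K$ is homotopic to the identity. Compose $z,h_1,\dots,h_{i-1}$ with $e$, and let $h_i$ be the second component of this map. This completes the induction.

\medskip\noindent\emph{Step 2: Straightening it.}
Write $h_k=(h_1(k),\dots,h_p(k))$. For $s\in[0,1]$, the map
\[
 (u,v)\longmapsto\big((1-s)u+s\,h_k(u,v),\ v\big)
\]
is tangent to the identity at $0$. By compactness, these maps have local inverses on a common ball, which vary continuously with $(k,s)$. Transporting $z_k$ by them gives the required homotopy.
\end{proof}

\subsubsection{}\label{loc:stretch}
Regard $S^{2q}=\C^q\cup\{\infty\}$ as based at $\infty$. By the Dold--Thom theorem, the infinite symmetric product $\SP(S^{2q})$ is a $K(\Z,2q)$, and the inclusion of $S^{2q}$ generates its homotopy. Define
\[
 j\colon\SP(S^{2q})\longrightarrow\Psi,\qquad
 w\longmapsto\big(\C^p\times([0]+w)\big)\cap\bB_1.
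\]

\begin{lemma}
Every test family in $\Psi$ factors through $j$ up to homotopy.
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{loc:slice}. Then each $z_k$ has an adapted box $D\times D'$ centered at $0$ in the coordinates $(u,v)$. Finitely many such boxes serve for all $k$. Choose $r$ smaller than all their radii.

Let $F_k$ be the map of \S\ref{bg:boxes} for one of these boxes. For $\lambda\in[0,1]$, let $z_{k,\lambda}$ be the multigraph of $u\mapsto F_k(\lambda u)$, restricted to $\bB_r$. It passes through $0$ and is continuous in $(k,\lambda)$. For $\lambda>0$ it is the preimage of $z_k$ under $(u,v)\mapsto(\lambda u,v)$, so it does not depend on the box. By continuity this also holds for $\lambda=0$. We have thus deformed $z_k$ to
\[
 z_{k,0}=\big(\C^p\times F_k(0)\big)\cap\bB_r .
\]

Let $\theta\colon\C^q\to S^{2q}$ be a radial map that is the identity near $0$, takes $\{|v|<r/2\}$ homeomorphically to $\C^q$, and sends everything else to $\infty$. Then $w_k=\theta_*(F_k(0)-[0])$ is independent of the box and continuous in $k$. The cycles $j(w_k)$ and $z_{k,0}$ agree on a ball that does not depend on $k$.
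\end{proof}

\subsubsection{}\label{loc:fiber}
\begin{proposition}
The map $H^*(K(\Z,2q);\Bbbk)\to H^*(\Psi;\Bbbk)$, $a\mapsto a(\xi)$, is an isomorphism. Here $\xi$ is evaluated at the point $0$.
\end{proposition}

\begin{proof}
We compute $j^*\xi$ on $S^{2q}\subseteq\SP(S^{2q})$, where the family is $\C^p\times([0]+[v])$. The first summand is constant and contributes zero. The total space of the second is a submanifold of $S^{2q}\times\bB_1$ that meets $S^{2q}\times\{0\}$ once, transversally. Hence $j^*\xi$ is a fundamental class, and $a\mapsto j^*a(\xi)$ is bijective. Since $j^*$ is injective by Lemma~\ref{loc:stretch}, the claim follows.
\end{proof}

\subsection{The Classification}

\subsubsection{}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $G_N$ be the Grassmannian of $n$-dimensional quotients of $\C^N$. Let $X_N\to G_N$ be the open unit ball bundle of the universal quotient bundle. Consider the subspace $\Psi_N\subseteq\cU_p^\cl(X_N/G_N)$ on which the marked point lies on the zero section. It is a fiber bundle over $G_N$ with fiber $\Psi$. Proposition~\ref{loc:fiber} and the Leray--Hirsch theorem show that
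\[
 H^*(BU(n)\times K(\Z,2q);\Bbbk)\longrightarrow H^*(\Psi_N;\Bbbk)
\]
is bijective in degrees at most $2(N-n)$. This proves that the map in the theorem is injective.

Now let $\beta$ be a local class. Its restrictions to the $\Psi_N$ are compatible with the inclusions $G_N\subseteq G_{N+1}$. After subtracting a class from $BU(n)\times K(\Z,2q)$, we may assume that they all vanish. We must show that $\beta$ vanishes on any test family $(z_k,x_k)$ in any $\cU_p^\cl(X/B)$.

Apply Lemma~\ref{bg:stein}(a) to the manifold $X$, and change the base along $X^\sharp\to X\to B$. The new family has a tautological section $\sigma$. Using the continuous section $X\to X^\sharp$, lift the test family so that its marked points lie on $\sigma$.

By Lemma~\ref{bg:stein}(b), a neighborhood of $\sigma$ is a neighborhood of the zero section in a holomorphic vector bundle $E$. As $X^\sharp$ is Stein, $E$ is generated by global sections. Over a relatively compact open set containing the image of $K$, it is therefore pulled back from some $G_N$, and our neighborhood contains a ball bundle of constant radius. After scaling, this ball bundle is a base change of $X_N$.

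Restricting the cycles $z_k$ to it gives a map $K\to\Psi_N$. By locality, the value of $\beta$ on the test family is pulled back along this map. It is therefore zero.
\end{proof}

\section{Natural Classes on Smooth Curves}\label{sec:nat}

In this section $n=3$, coefficients are rational, and $\beta$ is a natural class of degree $i$. Families of curves are holomorphic, with a complex manifold as base.

\subsection{Normal Data}

\subsubsection{}
Consider a family of smooth compact curves $\cC\subseteq X$ over $B$, with normal bundle $N$ and a section $x$. Deformation to the normal cone connects $\cC\subseteq X$ to the zero section in $\Tot(N)$. Hence the value of $\beta$ in $H^i(B)$ depends only on $(\cC,N,x)$.

Put $A=H^*(BU(1)\times BU(2))$. We write its elements as polynomials $f(t;a,b)$ that are symmetric in $a$ and $b$. Here $t$ stands for $c_1(T_{\cC/B})$, and $a,b$ for the Chern roots of $N$. Each $f$ gives classes $x^*f$ and $\kappa(f)=\pi_!f$ on $B$. Let $\Lambda$ be the polynomial algebra on the symbols $\kappa(f)$, linear in $f$, where $f$ is homogeneous of polynomial degree at least $2$. Thus $A\otimes\Lambda$ maps to $H^*(B)$.

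\subsubsection{}\label{nat:R}
On $\cC$, the classes $c_1,c_2,c_3$ are the elementary symmetric functions of $t,a,b$, and $\xi=ab$. Let $R\subseteq A$ be the subring that they generate. Let $\Lambda_R\subseteq\Lambda$ be generated by the $\kappa(f)$ with $f\in R$.

\begin{lemma}
A polynomial $f\in A$ lies in $R$ if and only if $f(t;a,0)=f(a;t,0)$.
\end{lemma}

\begin{proof}
The four generators satisfy the condition. Conversely, suppose that $f$ does. Subtracting a polynomial in $c_1,c_2$, we may assume that $f(t;a,0)=0$. By symmetry in $a$ and $b$, this means $f\in\xi A$. We have $A=\Q[c_1,\xi,t]$ and
\begin{equation}\label{eq:quadratic}
 t^2=c_1t-c_2+\xi,
\end{equation}
so $A=R+Rt$. Since $\xi t=c_3$, it follows that $\xi A\subseteq R$.
\end{proof}

\subsubsection{}\label{nat:CM}
A \emph{framed point} of $(C,N)$ is a point $y$ together with trivializations of $T_yC$ and $N_y$. Let $\fB^r_{g,d}$ be the stack of smooth connected curves of genus $g$ with a rank $2$ bundle $N$ and $r$ distinct framed points, where $\deg N+2-2g=d$. Let $\fB^{r,\bullet}_{g,d}$ be the version with one further distinct point $x$, which is not framed.

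\begin{theorem}[Cohen--Madsen]
There is a $g_0$, depending only on $i$, such that for $g\geq g_0$, all $d$, and $r\leq2$, the maps
\[
 \Lambda\longrightarrow H^*(\fB^r_{g,d}),\qquad
 A\otimes\Lambda\longrightarrow H^*(\fB^{r,\bullet}_{g,d})
\]
are bijective in degrees at most $i$.
\end{theorem}

Here is how to read this from the literature. Complex structures on a surface, and Dolbeault operators on a bundle over it, form contractible spaces. So $\fB^r_{g,d}$ has the homotopy type of a component of the space of surfaces in $BU(2)$ with genus $g$ and $r$ boundary circles; see \cite{ERW} for the same comparison in rank one. In a range of degrees that grows with $g$, this space has the rational cohomology of $\Omega_0^\infty(MTSO(2)\wedge BU(2)_+)$, which is $\Lambda$. This is \cite{CM1} for $r>0$, and \cite{CM2,RW} for $r=0$. The pointed statement follows by applying Leray--Hirsch to
\[
 \fB^{r+1}_{g,d}\longrightarrow\fB^{r,\bullet}_{g,d}\longrightarrow BU(1)\times BU(2).
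\]

\subsubsection{}\label{nat:stacks}
These stacks, and their products, are increasing unions of smooth quotient stacks $[Y/G]$. As in \cite{Totaro}, such a quotient is approximated in any given range of degrees by a manifold $(Y\times V^\circ)/G$. Here $V^\circ$ is an open subset of a representation, with free action and with complement of large codimension. If $B$ maps to $[Y/G]$, then a bundle over $B$ with highly connected fiber $V^\circ$ maps to this manifold.

It follows that a class defined compatibly on all families over complex manifolds is a class on the stack. In particular, $\beta$ defines such classes. An identity of degree $i$ in $A\otimes\Lambda^{\otimes m}$ can be checked on families with $m$ components of fixed genera at least $g_0$, with or without framed points.

\subsection{Plumbing}

\subsubsection{}\label{nat:plumb}
\begin{lemma}
Let $(\cC,N,x)$ be a family of possibly disconnected curves over a Stein manifold, with framed points $y_1,y_2$ distinct from each other and from $x$. Over any relatively compact open subset of the base, there is a family $(\cC',N',x)$ whose fibers are obtained by joining $y_1$ and $y_2$ with a tube. It has the same Chern number as $(\cC,N,x)$, and the same values of $\beta$ and of all elements of $A\otimes\Lambda$.
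\end{lemma}

\begin{proof}
By Lemma~\ref{bg:stein}(b), after scaling, there are fiber coordinates $u_1,u_2$ centered at $y_1,y_2$ and defined for $|u_j|<3$. We may assume that these discs are disjoint and miss $x$, and that $N$ is trivial on them, with coordinates $(v,w)$.

Let $X^{\mathrm{out}}$ be the complement in $\Tot(N)$ of the closed sets
\[
 \{|u_j|\leq1\}\quad\text{and}\quad
 \{|u_j|\leq2,\ \max(|v|,|w|)\geq\tfrac14\},\qquad j=1,2.
\]
Let $X^{\mathrm{in}}$ be the constant family with fiber $\{(z_1,z_2,z_3)\in\C^3:|z_1|,|z_2|<2\}$. For $|\lambda|<1/4$ and $\mu\in\C$, glue the parts of $X^{\mathrm{out}}$ over the annuli $1<|u_j|<2$ into $X^{\mathrm{in}}$ by
\[
 (u_1;v,w)\mapsto\Big(u_1,\ v+\frac\lambda{u_1},\ w\Big),\qquad
 (u_2;v,w)\mapsto\Big(v+\frac\lambda{u_2},\ u_2,\ w+\mu\Big).
\]
These are open embeddings with disjoint images. A boundary point of the gluing region in $X^{\mathrm{out}}$ has $|u_j|=2$, and the images of points approaching it have no limit in $X^{\mathrm{in}}$. The glued space is therefore Hausdorff. It is a family of $3$-folds with the additional parameters $(\lambda,\mu)$.

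On the connected set $\lambda\mu=0$, the zero section of $X^{\mathrm{out}}$ extends to a continuous family of compact cycles. Its part in $X^{\mathrm{in}}$ is
\[
 \{z_1z_2=\lambda,\ z_3=0\}\ \text{ if }\mu=0,\qquad
 \{z_2=z_3=0\}+\{z_1=0,\ z_3=\mu\}\ \text{ if }\lambda=0.
\]
For $\mu\neq0$ this is $\cC$, embedded with normal bundle $N$. For $\lambda\neq0$ it is a smooth curve $\cC'$ of the stated topological type, and we let $N'$ be its normal bundle. The two families have the same Chern number and the same value of $\beta$, by continuity.

The classes $x^*f$ agree because nothing has changed near $x$. To compare the $\kappa(f)$, use Chern--Weil forms. The parts of both families in $X^{\mathrm{in}}$, and the gluing maps, are constant over the base. We can thus choose connections that agree on $X^{\mathrm{out}}$ and are pulled back from a single curve on $X^{\mathrm{in}}$. Forms of degree at least $4$ then vanish on the inner parts, so the fiber integrals agree.
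\end{proof}

\subsubsection{}\label{nat:poly}
\begin{corollary}
For every $d$ there is a $P_d\in A\otimes\Lambda$ that agrees with $\beta$ on all pointed families with Chern number $d$ whose components have genus at least $g_0$.
\end{corollary}

\begin{proof}
On connected curves of genus $g\geq g_0$, Theorem~\ref{nat:CM} gives a polynomial $P_{g,d}$. Apply Lemma~\ref{nat:plumb} to families in $\fB^{2,\bullet}_{g,d}$, using Lemma~\ref{bg:stein}(a) to make the base Stein. We obtain $P_{g,d}=P_{g+1,d}$. Call this polynomial $P_d$.

If there are $m$ components, label them after passing to a finite cover of the base. Then $\beta$ is given by an element of $A\otimes\Lambda^{\otimes m}$. Add a framed point on the marked component and one on another component, and apply the lemma again. By induction on $m$, the element is $P_d$ evaluated on the sum of the $\kappa$-classes of the components.
\end{proof}

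\subsection{Cyclic Covers}

\subsubsection{}\label{nat:cover}
Fix $k\geq2$. Consider smooth curves $Y$ of genus $h$ with distinct points $y_1,\dots,y_k$, a line bundle $L$, and a section $s$ of $L^k$ with divisor $\sum y_j$. Their moduli stack is a $\mu_k$-gerbe over a finite \'etale cover of $\mathcal M_{h,k}$. The rational cohomology of $\mathcal M_{h,k}$ therefore injects into its cohomology. With $t=c_1(T_Y)$, $\ell=c_1(L)$ and $\ell_j=y_j^*\ell$, we have
\begin{equation}\label{eq:branch}
 k\ell=\sum_j[y_j],\qquad y_j^*t=k\ell_j .
\end{equation}
For large $h$, the classes $y_j^*t$ on $\mathcal M_{h,k}$ satisfy no polynomial relation in degrees at most $i$ \cite{Looijenga}. Approximating as in \S\ref{nat:stacks}, we find such a family over a manifold $M$, with $h\geq g_0$, for which $\Q[\ell_1,\dots,\ell_k]\to H^*(M)$ is injective in these degrees.

In the family of $3$-folds $\Tot(L)\times\C$, with fiber coordinates $(e,w)$, consider the cycles
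\begin{equation}\label{eq:path}
 F_\lambda=\{e^k=\lambda s,\ w=0\},\qquad
 Y_\mu=\sum_{j=0}^{k-1}\{e=0,\ w=j\mu\}.
\end{equation}
They satisfy $F_0=kY=Y_0$. The cycle $Y_1$ consists of $k$ disjoint copies of $Y$ with normal bundle $L\oplus\cO$. The cycle $F=F_1$ is a smooth connected cover of $Y$, totally ramified over the $y_j$. Its normal bundle is the pullback of $L^k\oplus\cO$, and its tangent bundle is the pullback of $T_Y\otimes L^{1-k}$.

\subsubsection{}\label{nat:defect}
For $f\in A$ homogeneous of polynomial degree $m$, put
\[
 \delta_k(f)=f(1;k,0)-f(k;1,0).
\]
By Lemma~\ref{nat:R}, $f$ lies in $R$ if and only if $\delta_k(f)=0$ for all $k\geq2$.

\begin{lemma}
If $m\geq2$, then in $H^*(M)$ we have
\[
 \kappa_F(f)-k\,\kappa_Y(f)=\delta_k(f)\sum_{j=1}^k\ell_j^{\,m-1}.
\]
\end{lemma}

\begin{proof}
There is a polynomial $G$ with
\[
 f\big(t-(k-1)\ell;\,k\ell,0\big)-f(t;\ell,0)=\ell\,G(t,\ell).
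\]
Since $F\to Y$ has degree $k$, the left side of the lemma is $\pi_!(k\ell\,G(t,\ell))$. By \eqref{eq:branch}, this equals $\sum_jG(k\ell_j,\ell_j)$. Finally,
\[
 \ell\,G(k\ell,\ell)=f(\ell;k\ell,0)-f(k\ell;\ell,0)=\delta_k(f)\,\ell^m
\]
as polynomials in $\ell$.
\end{proof}

\subsubsection{}\label{nat:proof}
\begin{proof}[Proof of Theorem~\ref{thm:natural}]
We must show that $P_d\in R\otimes\Lambda_R$. Add to \eqref{eq:path} a further connected curve $C$ of genus $g_0$, which lies in the total space of its own normal bundle. Choose its Chern number so that the total is $d$. We let $C$ vary over all families, and denote its $\kappa$-classes by $\kappa$.

\medskip\noindent\emph{Step 1: The marked point lies on $C$.}
The class $\beta$ is constant along \eqref{eq:path}. Hence
\[
 P_d(\kappa+\kappa_F)=P_d(\kappa+k\kappa_Y)
\]
in $A\otimes\Lambda\otimes H^*(M)$, by Theorem~\ref{nat:CM}. The substitution $\kappa\mapsto\kappa-k\kappa_Y$ is an automorphism of this ring. Applying it gives
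\[
 P_d(\kappa+\kappa_F-k\kappa_Y)=P_d(\kappa).
\]
By Lemma~\ref{nat:defect} and the choice of $M$, this is an identity in $A\otimes\Lambda\otimes\Q[\ell_1,\dots,\ell_k]$. We may therefore set $\ell_1=\rho\in\Q$ and $\ell_2=\dots=\ell_k=0$.

Let $A'\subseteq A$ be the finite-dimensional span of the polynomials of degree $2\leq m\leq i/2+1$. View $P_d$ as an $A$-valued polynomial function on the dual of $A'$. We have shown that it is invariant under translation by the functionals
\[
 f\longmapsto\delta_k(f)\,\rho^{\,m-1},\qquad k\geq2,\quad\rho\in\Q .
\]
The translations that preserve a polynomial form a linear subspace. The common kernel of these functionals is $A'\cap R$, because varying $\rho$ separates the degrees $m$. So they span the annihilator of $A'\cap R$, and $P_d\in A\otimes\Lambda_R$.

\medskip\noindent\emph{Step 2: The marked point is a branch point.}
Write $P_d=\sum_\nu f_\nu\otimes Q_\nu$, where the $Q_\nu$ run through a homogeneous basis of $\Lambda_R$. Leave $C$ unmarked, and mark the point $(e,w)=(0,0)$ over $y_1$. It lies on all the cycles \eqref{eq:path}. At this point, $(t;a,b)$ equals $(\ell_1;k\ell_1,0)$ on $F$, and $(k\ell_1;\ell_1,0)$ on $Y_1$. By Lemma~\ref{nat:defect}, $\kappa_F$ and $k\kappa_Y$ agree on $R$. Comparing the two ends of the path gives
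\[
 \sum_\nu\big(f_\nu(\ell_1;k\ell_1,0)-f_\nu(k\ell_1;\ell_1,0)\big)\,Q_\nu(\kappa+k\kappa_Y)=0
\]
in $\Lambda\otimes H^*(M)$. After the same substitution as in Step 1, the independence of the $Q_\nu$ gives $\delta_k(f_\nu)=0$. This holds for all $k$, so $f_\nu\in R$.
\end{proof}

\begin{remark}
The proof evaluates $\beta$ only on holomorphic families of pointed cycles over manifolds, since each path used is a union of two discs. The homology of a manifold is represented by simplexwise real analytic maps from finite complexes. Pulling back along these maps gives families in the sense of \cite{Pardon}. The theorem thus applies equally to classes that are natural over Pardon's bases.
\end{remark}

\section{Descendents \& Applications}\label{sec:desc}

In Theorem~\ref{thm:desc}, (b) implies (a) by \S\ref{intro:tau}. We prove the converse by comparing families that have the same underlying cycles.

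\subsection{Reduction to Linear Expressions}

\subsubsection{}
Fix one of the two theories. A \emph{test} consists of a smooth projective family $X\to B$, classes $\gamma_a$ on $X$, and a test family $T$ in the moduli space. Two tests with the same $X$, $\gamma_a$ and $T$ are \emph{equivalent} if they have the same cycle and the same Euler characteristic at every point of $T$.

Let $\overline\bD$ be the quotient of $\bD$ by the ideal of expressions that vanish on all tests. Let $\mathcal E\subseteq\overline\bD$ be the graded subalgebra of elements that take equal values on equivalent tests. An expression that satisfies (a) lies in $\mathcal E$.

\subsubsection{}\label{desc:hopf}
\begin{lemma}
The algebra $\mathcal E$ is generated by homogeneous elements of the form $\sum_k\tau_k(\eta_k)$.
\end{lemma}

\begin{proof}
Give $\bD$ the coproduct $\Delta$ for which all $\tau_k(\eta)$ are primitive. Two tests $T,T'$ have a disjoint union, which is a test over $T\times T'$ in $(X\times B')\sqcup(B\times X')$. The value of $D$ on it is the value of $\Delta D$ on $(T,T')$.

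The graded pieces of $\overline\bD$ are finite-dimensional. So in any bounded range of degrees, $\overline\bD$ injects into the cohomology of a single test $T'$, whose base may be disconnected. It follows that $\Delta$ descends to $\overline\bD$. Adding $T'$ to two equivalent tests gives equivalent tests, and therefore $\Delta\mathcal E\subseteq\mathcal E\otimes\overline\bD$. By cocommutativity, $\Delta\mathcal E\subseteq\mathcal E\otimes\mathcal E$.

A connected graded Hopf algebra over $\Q$ that is commutative and cocommutative is freely generated by its primitive elements \cite{MM}. In particular, its primitives map isomorphically to its indecomposables. The linear expressions are primitive and generate $\overline\bD$, so they are all of its primitives. Applying the same theorem to $\mathcal E$ proves the lemma.
\end{proof}

\subsection{Moving a Point}

\subsubsection{}\label{desc:setup}
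Let $D=\sum_k\tau_k(\eta_k)$ be homogeneous of positive degree, with image in $\mathcal E$. By Lemma~\ref{desc:hopf}, Theorem~\ref{thm:desc} follows once we show that
\begin{equation}\label{eq:goal}
 \eta_k=0\qquad\text{for all }k\geq1.
\end{equation}

Choose a product $T$ of projective spaces and elliptic curves, with line bundles $L_1,L_2,L_3$ and classes $\gamma_a$. Put $t_j=c_1(L_j)$. Using separate factors for each class, we can arrange that the free graded-commutative algebra on the $t_j$ and $\gamma_a$ injects into $H^*(T)$ in degrees at most $|D|$. Let
\[
 X=\bP(L_1\oplus L_2\oplus L_3\oplus\cO)\ \sqcup\ (\bP^3\times T)\longrightarrow T,
\]
where $\bP$ parametrizes lines. Pull the $\gamma_a$ back to the first component, and set them to zero on the second.

The first component contains the line $C=\bP(L_1\oplus\cO)$ and its section $x=\bP(\cO)$. Along $x$, the tangent bundles of $C$ and $X$ over $T$ are $L_1$ and $L_1\oplus L_2\oplus L_3$. Thus $\eta_k(x)$ is symmetric in $t_1,t_2,t_3$, and for $k\geq1$ it vanishes only if $\eta_k=0$.

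In the second component, take a constant line $C_0$ with a constant point $x_0$. Then $\eta(x_0)$ is the constant term $\epsilon(\eta)$. Note that $\epsilon(\eta_1)=0$, because $D$ has positive degree.

\subsubsection{Stable Maps}
Choose a family of pointed curves $(\Sigma,y)$ of genus $h$ over a base $S$, and put
\[
 \kappa_j=\pi_!\big(c_1(\omega_\Sigma(y))^{j+1}\big).
\]
Then $\kappa_0=2h-1$. For large $h$ we can arrange that $\kappa_j\neq0$ for all $j\leq|D|$, by Theorem~\ref{nat:CM}.

Attach $\Sigma$ as a contracted component to $C\sqcup C_0$ at a section $x'$. On the line through $x'$, the class $\psi$ becomes $\psi+[x']$. Since $[x'](\psi+[x'])=0$, we have $(\psi+[x'])^k=\psi^k+[x']\psi^{k-1}$ for $k\geq1$. So $\tau_0(\eta)$ is unchanged, and for $k\geq1$ the class $\tau_k(\eta)$ increases by
\[
 \eta(x')\big(\psi(x')^{k-1}+\kappa_{k-1}\big).
\]
The choices $x'=x$ and $x'=x_0$ give equivalent tests over $T\times S$. As $\psi(x)=-t_1$ and $\psi(x_0)=0$, we get
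\[
 \sum_{k\geq1}\Big(\big(\eta_k(x)-\epsilon(\eta_k)\big)\kappa_{k-1}+\eta_k(x)(-t_1)^{k-1}\Big)=0 .
\]

For $k\geq2$, the component in $H^*(T)\otimes H^{2k-2}(S)$ shows that $\eta_k$ is a constant. By homogeneity, at most one of these constants is nonzero, say $\eta_m$. The remaining equation is
\[
 2h\,\eta_1(x)+\eta_m(-t_1)^{m-1}=0 .
\]
The first term is symmetric in $t_1,t_2,t_3$, and $t_1^{m-1}$ is not. Hence $\eta_m=0$, and then $\eta_1=0$. This proves \eqref{eq:goal} for stable maps.

\subsubsection{Stable Pairs}
For $d\geq1$, the sheaves
\[
 \cO_C(dx)\oplus\cO_{C_0}\qquad\text{and}\qquad
 \cO_C((d-1)x)\oplus\cO_{C_0}(x_0),
\]
with their canonical sections, give equivalent tests over $T$. Their difference in $K$-theory is $x_*L_1^d-(x_0)_*\cO$. By Grothendieck--Riemann--Roch,
\[
 \sum_{k\geq1}\eta_k(x)\left[e^{dt_1}\prod_{j=1}^3\frac{1-e^{-t_j}}{t_j}\right]_{k-1}=0,
\]
where the subscript selects the part of polynomial degree $k-1$. The left side is a polynomial in $d$, so all its coefficients vanish. If $m\geq1$ were the largest index with $\eta_m\neq0$, the coefficient of $d^{m-1}$ would be
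\[
 \frac{\eta_m(x)\,t_1^{m-1}}{(m-1)!}\neq0 .
\]
This proves \eqref{eq:goal} for stable pairs, and completes the proof of Theorem~\ref{thm:desc}.\qed

\subsection{Insertions from Local Classes}

\subsubsection{}
It remains to compare the insertions $\pi_!(\xi^m\ev^*\gamma)$ with descendents. On a family of stable pairs, the class $\ch_2(\mathbb F)$ with supports restricts on each fiber to the class of the cycle. By the uniqueness in \S\ref{bg:xi}, it equals $[z]$. The insertion therefore pulls back to
\[
 \pi_!\big(\ch_2(\mathbb F)^{m+1}\,\ev^*\gamma\big).
\]
On smooth embedded curves, \eqref{eq:quadratic} reads $\xi=\psi^2+c_1\psi+c_2$. So on this locus, $\pi_!(\xi\,\ev^*\gamma)$ is the Gromov--Witten expression
\[
 \tau_2(\gamma)+\tau_1(c_1\gamma)+\tau_0(c_2\gamma).
\]
By \eqref{eq:goal}, this identity does not hold universally on spaces of stable maps.

\subsubsection{}\label{app:proj}
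\begin{corollary}
Let $X$ be a smooth projective $3$-fold, $\gamma\in H^*(X;\Q)$, and $\beta$ a rational local class of $1$-cycles. Then $\pi_!(\beta\,\ev^*\gamma)\in H^*(\cZ(X);\Q)$ is a polynomial in primary insertions.
\end{corollary}

\begin{proof}
Choose a homogeneous basis $e_\nu$ of $H^*(X;\Q)$, with Poincar\'e dual basis $e^\nu$. The class of the universal cycle in $\cZ(X)\times X$ has K\"unneth decomposition $\sum_\nu\pm\,\widehat e_\nu\otimes e^\nu$. Restricting it to $\cU(X)$ gives
\[
 \xi=\sum_\nu\pm\,\pi^*\widehat e_\nu\cdot\ev^*e^\nu .
\]
By Theorem~\ref{thm:local}, $\beta$ is a polynomial in $\xi$ and the classes $\ev^*c_j(T_X)$. The claim now follows from the projection formula.
\end{proof}

\end{document}
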